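\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wick}[1]{{:}#1{:}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\title{Characterization of local quantum functionals and\\
reconstruction of the Lagrangian from the net of observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In algebraic quantum field theory, a model is identified with its net of
local von Neumann algebras. It is proved that, for the interacting
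$P(\varphi)_2$ models with any number of components, the restriction of this
net to an arbitrarily small spacetime region determines the Lagrangian up to
a Euclidean motion of the field. The result is non-perturbative. The
isomorphisms of nets are not assumed to respect the vacuum, the translations
or the domain of any unbounded operator.

The proof rests on a characterization of local functionals in terms of the
algebras alone. The time-zero Wick polynomials of degree at most $N$ are, up
to completion, the limits of integrals of bounded operators which are
localized at scale $\lambda$ and whose norms are
$o(|\log\lambda|^{(N+1)/2})$. A Peetre theorem follows: a homomorphism that
preserves localization acts affinely on the field.

It is also decided when one such net embeds into another. Finally, the net of
a one-component interacting model is shown to determine its own translation
group.
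\end{abstract}

\section{Motivation}

Local functionals are the input of Lagrangian quantum field theory, and nets
of operator algebras are its output. Starting from an interaction
$\int P(\varphi(x))dx$, the constructive~\cite{GJ},
perturbative~\cite{BrF} and $C^*$-algebraic~\cite{BuF} methods attach an
algebra $\calA(O)$ to each spacetime region $O$. Since the work of Haag and
Kastler, this net has been regarded as the theory itself, the fields being
coordinates on it~\cite{HK,Buchholz}.

Brouder, Dang, Laurent-Gengoux and Rejzner~\cite{BDLR} gave an intrinsic
description of the input. They proved that a smooth functional is local if
and only if it is additive and has a smooth gradient, and they established a
Peetre theorem for local maps of classical fields. We ask the corresponding
questions about the output. Can local functionals be recognized inside the
net? Does the net remember the Lagrangian from which it was built?

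These questions belong to the problem, raised by Haag~\cite{Haag} and by Haag
and Ojima~\cite{HO}, of singling out a specific model in algebraic terms.
A negative answer is conceivable. Individual local algebras are generically
independent of the model~\cite{BDF}. For the $P(\varphi)_2$ models, even the
whole family of algebras attached to one time slice is independent of $P$.
Very different Lagrangians can describe the same physics~\cite{Coleman}.
Moreover, the usual procedures that extract fields from a net need the
Hamiltonian~\cite{FH,Bostelmann}, which an abstract isomorphism has no reason
to preserve.

We answer both questions for scalar fields with polynomial interaction in two
spacetime dimensions. Let $\varphi$ be an $\bbR^n$-valued field, and let
$\calM(I)$ be the von Neumann algebra generated by the time-zero field and its
momentum in the interval $I$. For local questions, space can be taken to be a
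circle $\bbT$ (Lemma~\ref{circle}). We propose the following quantum form of
additivity.

\begin{dfn}\label{defadd}
A self-adjoint operator $X$ is \emph{additive of order $N$} if it is the
strong resolvent limit of operators $\int_\bbT B_{j,x}\,dx$, where
$x\mapsto B_{j,x}$ is weakly measurable and, for some sequence
$\lambda_j\to0$,
\[
B_{j,x}=B_{j,x}^*\in\calM\big((x-\lambda_j,x+\lambda_j)\big),\qquad
\sup_x\|B_{j,x}\|=o\big(|\log\lambda_j|^{(N+1)/2}\big).
\]
\end{dfn}

This definition involves no state and no dynamics, and $B_{j,x}$ may depend
on the momentum as well as on the field. Denote by $\calL_N$ the $L^2$-closure
of the set of local functionals $\int\wick{q(x,\varphi(x))}\,dx$, where $q$ is
a real polynomial of degree at most $N$ with square integrable coefficients.

\begin{thm}\label{thmA}
A self-adjoint operator is additive of order $N$ if and only if it belongs to
$\calL_N$.
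\end{thm}

Now consider the Lagrangian
\[
\tfrac12|\partial_t\varphi|^2-\tfrac12|\partial_x\varphi|^2-U(\varphi),
\qquad U(z)=\tfrac12|z|^2+P(z),
\]
on the Minkowski plane. Wick ordering is always taken with respect to the
mass $1$. The polynomial $P$ is assumed to be stable in the sense of
Definition~\ref{defstable}; for $n=1$ this means that it is bounded below.
Let $\calA_P$ be the corresponding Glimm--Jaffe net. A \emph{morphism over
$O$} from $\calA_{P_1}$ to $\calA_{P_2}$ is a normal unital $*$-homomorphism
$\alpha:\calA_{P_1}(O)\to\calA_{P_2}(O)$ such that
$\alpha(\calA_{P_1}(O'))\subset\calA_{P_2}(O')$ for every open $O'\subset O$.
An isomorphism is a morphism with an inverse morphism; its normality is
automatic. We call $v\in\bbR^n$ a \emph{free direction} of $U$ if the Hessian
satisfies $U''(z+v)=U''(z)$ for all $z$. Our main result is the following.

\begin{thm}\label{thmB}
Let $P_1$ and $P_2$ be stable polynomials on $\bbR^{n_1}$ and $\bbR^{n_2}$,
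and let $O$ be a nonempty bounded connected open subset of the Minkowski
plane.
\begin{enumerate}
\item The nets $\calA_{P_1}$ and $\calA_{P_2}$ are isomorphic over $O$ if and
only if $n_1=n_2$ and
\[
U_2(z)=U_1(az+b)+\mathrm{const}
\]
for an orthogonal matrix $a$ and a vector $b$.
\item There is a morphism over $O$ from $\calA_{P_1}$ to $\calA_{P_2}$ if and
only if there are an $n_1\times n_2$ matrix $a$, a vector $b$ and a polynomial
$U_3$ on $\ker a$ such that
\begin{equation}\label{split}
aa^T=1,\qquad U_2(z)=U_1(az+b)+U_3(z-a^Taz).
\end{equation}
\item Every such morphism is determined by its action on the field, and this
action is
\[
\alpha(\varphi_1)=a\varphi_2+b+\eta .
\]
Here $(a,b)$ satisfies Eq.~\eqref{split}, and $\eta$ is a classical solution
of a Klein--Gordon system with values in the free directions of $U_1$.
\end{enumerate}
\end{thm}

Thus every coupling constant is encoded in the relative position of the
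algebras near a single point. To our knowledge, no such classification was
available for interacting models without a covariance hypothesis. Earlier
results are discussed in Section~\ref{history}.

Section~2 describes the models. Section~3 estimates the correlations between
operators localized in two small intervals, and Section~4 derives
Theorem~\ref{thmA}. Section~5 contains the Peetre theorem. In Section~6 we
apply it on every time slice and transport the field equation from one model
to the other, which proves Theorem~\ref{thmB}. Consequences are collected in
Section~7.

\section{Quantum fields and their local algebras}

\subsection{The time-zero field}

Let $\Sigma$ be $\bbR$ or $\bbT=\bbR/\ell\mathbb Z$. Put
$\mu=(1-\partial_x^2)^{1/2}$ and $\|f\|_{H^s}=\|\mu^sf\|_2$. We work in the
Fock space over $L^2(\Sigma;\mathbb C^n)$, with vacuum $\Omega$, free
Hamiltonian $H_0=d\Gamma(\mu)$ and $k$-particle projections $\Pi_k$. The
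Segal field $\Phi(u)$ is the sum of the creation and annihilation operators
of $u$, and $W(u)=e^{i\Phi(u)}$. With
$\sigma(v,u)=2\operatorname{Im}\langle v,u\rangle$, we have
\begin{equation}\label{weyl}
W(v)^*\Phi(u)W(v)=\Phi(u)+\sigma(v,u),\qquad
\langle\Omega,W(u)\Omega\rangle=e^{-\|u\|^2/2}.
\end{equation}
For $\bbR^n$-valued test functions $f$ and $g$, set
\[
\iota(f,g)=(2\mu)^{-1/2}f+i(\mu/2)^{1/2}g,\qquad
\varphi(f)=\Phi(\iota(f,0)),\qquad \pi(g)=\Phi(\iota(0,g)).
\]
Then $2\|\iota(f,g)\|^2=\|f\|_{H^{-1/2}}^2+\|g\|_{H^{1/2}}^2$. For an open
interval $I$, let $K(I)$ be the closed real span of the $\iota(f,g)$ with $f$
and $g$ supported in $I$, and let $\calM(I)=\{W(u):u\in K(I)\}''$.

We identify Fock space with the $L^2$ space of the Gaussian field $\varphi$.
Then $\Omega=1$ and $\Pi_k$ projects onto the $k$th Wiener chaos. Complex
conjugation commutes with $\varphi(f)$ and $H_0$, and it anticommutes with
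$\pi(g)$. The components of $\varphi$ are independent, with covariance
$C(x-y)$. On the line $C(x)=K_0(|x|)/2\pi$, where $K_0$ is the Bessel
function, and on the circle $C$ is the periodization of this function.

Convergence of self-adjoint operators always means strong resolvent
convergence, which is equivalent to strong convergence of the unitary groups.
It follows from convergence on a core of the limit. For multiplication
operators it is convergence in probability. A normal unital $*$-homomorphism
$\beta$ extends to affiliated self-adjoint operators by
$\theta(\beta(X))=\beta(\theta(X))$ for bounded Borel functions $\theta$.
It preserves this convergence, and it commutes with weak integrals of bounded
families. We write $\theta_R(s)=\max(-R,\min(s,R))$.

\subsection{Wick polynomials}

Let $q(x,z)=\sum_{|\gamma|\le N}q_\gamma(x)z^\gamma$ have real $L^2$
coefficients, supported in a fixed compact set, and put
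$V[q]=\int\wick{q(x,\varphi(x))}\,dx$. Wick's formula gives
\begin{equation}\label{wicknorm}
\|V[q]\|_2^2=\sum_\gamma\gamma!\iint q_\gamma(x)q_\gamma(y)
C(x-y)^{|\gamma|}dx\,dy\le c\sum_\gamma\|q_\gamma\|_2^2 .
\end{equation}
We shall often use the following consequence of
hypercontractivity~\cite[Chaps.~5 and 6]{Janson}. On the range of
$\Pi_{\le N}$, all the $L^p$ norms with $p<\infty$ are equivalent, and their
topology is that of convergence in probability.

Fix an even mollifier $\chi\ge0$ of integral $1$, supported in $(-1,1)$.
Let $\chi_{\lambda,x}(y)=\lambda^{-1}\chi((y-x)/\lambda)$, and let
$\varphi_\lambda(x)$ be the field smeared with $\chi_{\lambda,x}$. Its
components have variance $c_\lambda\le c|\log\lambda|$ for small $\lambda$,
and $\wick{Q(\varphi_\lambda(x))}=(e^{-c_\lambda\Delta/2}Q)(\varphi_\lambda(x))$,
where $\Delta$ is the Laplacian in $z$. Mollification changes $C$ by
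$O(\lambda^{1/2})$ in $L^2$ and does not increase its $L^p$ norms. Hence
Wick's formula also gives
\begin{equation}\label{moll}
\Big\|V[q]-\int\wick{q(x,\varphi_\lambda(x))}\,dx\Big\|_2
\le c\lambda^{1/4}\max_\gamma\|q_\gamma\|_\infty .
\end{equation}
By Eqs.~\eqref{wicknorm} and \eqref{moll}, $V[1_Iq]$ is a limit of polynomials
in fields supported in $I$, and $V[q]-V[1_Iq]$ is a limit of polynomials in
fields supported outside $I$. Therefore
\begin{equation}\label{sharp}
e^{-iV[q]}Be^{iV[q]}=e^{-iV[1_Iq]}Be^{iV[1_Iq]}\in\calM(I)
\quad\text{for } B\in\calM(I).
\end{equation}

\subsection{The interacting net}\label{models}

\begin{dfn}\label{defstable}
A real polynomial $P$ on $\bbR^n$ is \emph{stable} if there are $c$ and $r$
such that $e^{-s\Delta}P\ge-c(1+s)^r$ for all $s\ge0$.
\end{dfn}

By Young's inequality, every polynomial whose leading form is positive
definite is stable. So are constants, and sums of stable polynomials in
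separate variables. Stability is the lower bound used in Nelson's proof that
$e^{-V[gP]}$ belongs to every $L^p$ with $p<\infty$, when $g\ge0$ is bounded
and compactly supported~\cite[Chap.~V]{Simon}. The theory of hypercontractive
semigroups then gives two classical facts; see~\cite{SHK},
\cite[Chap.~V]{Simon} and \cite[Thm.~X.58]{RS}.
\begin{itemize}
\item The operator $H=H_0+V[gP]$ is bounded below and essentially self-adjoint
on $C^\infty(H_0)$.
\item For each $p<\infty$, the operator $e^{-tH}$ maps $L^2$ into $L^p$ for
large $t$. In particular, the eigenvectors of $H$ belong to $L^p$.
\end{itemize}

On the circle we take $g=1$. Put $\tau_t(B)=e^{itH}Be^{-itH}$. Trotter's
formula, Eq.~\eqref{sharp} and the propagation speed of the free field show
that $\tau_t$ maps $\calM(I)$ into $\calM(I+[-|t|,|t|])$. They also show that
its restriction to $\calM(I)$ involves $g$ only on this larger
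interval~\cite{Segal,GJ}. On the line, $\tau_t$ is therefore defined by taking
$g=1$ on a sufficiently large interval.

We write $\varphi(t,f)=\tau_t(\varphi(f))$. For a bounded open set $O$, the
algebra $\calA_P(O)$ is the von Neumann algebra generated by the
$\tau_t(\calM(I))$ with $\{t\}\times I\subset O$. If $O$ is the double cone
with base $\{t\}\times I$, then $\calA_P(O)=\tau_t(\calM(I))$.

\subsection{Reduction to the circle}

\begin{lem}\label{circle}
Let $D$ be a double cone with base $\{0\}\times J$, and let $\ell>2|J|$.
There is $\kappa>0$, depending only on $\ell$, such that the net of $P$ on the
line is isomorphic over $D$ to the net of the stable polynomial
$e^{\kappa\Delta/2}P$ on the circle. The isomorphism identifies the fields
$\varphi(t,f)$.
\end{lem}

\begin{proof}
Two centered quasi-free states of a Weyl algebra are quasi-equivalent if their
covariances define equivalent norms and differ by a trace class operator. This
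follows from the theorem of Araki and Yamagami~\cite{AY} and the
Powers--St{\o}rmer inequality~\cite{PS}. For functions supported in $J$, the
$H^{\pm1/2}$ norms of the line and of the circle are equivalent. The
covariances of $\varphi$ differ by the kernel
$k(x-y)=\sum_{m\ne0}K_0(|x-y+m\ell|)/2\pi$, and those of $\pi$ differ by
$k-k''$. These kernels are smooth near $\bar J\times\bar J$, hence of trace
class. The identification of Weyl operators thus extends to an isomorphism of
the two algebras $\calM(J)$.

Put $\kappa=k(0)$. The two Wick constants $c_\lambda$ differ by
$\kappa+o(1)$, so the isomorphism maps $V[1_JP]$ to
$V[1_Je^{\kappa\Delta/2}P]$. The new polynomial is stable because
$e^{\kappa\Delta/2}$ is a Gaussian average. The free evolutions agree inside
$D$, and by Trotter's formula so do the interacting ones.
\end{proof}

If $aa^T=1$, then $\Delta[Q(az+b)]=(\Delta Q)(az+b)$. Moreover,
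$e^{\kappa\Delta/2}$ changes $\frac12|z|^2$ only by a constant. The relations
\eqref{split} and \eqref{classical} between two potentials are therefore
unaffected by this reduction, and we can prove them on the circle.

\subsection{Historical remarks}\label{history}

Epstein~\cite{Epstein} identified the Poincar\'e covariant Wightman fields
that are local relative to a free field with its Wick polynomials.
Fredenhagen and Hertel~\cite{FH} recovered pointlike fields from a net by
means of energy bounds. The expansion of an operator localized in a small
region into pointlike fields, and the converse approximation of fields by
bounded operators, were developed in~\cite{HO,Bostelmann}. We use these ideas
with a norm bound in place of the energy bounds. Lemma~\ref{approx} is also a
noncommutative relative of the reduction principle of Taqqu and of Dobrushin
and Major~\cite{Taqqu,DM}, by which the lowest Hermite terms dominate a
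functional of a strongly correlated Gaussian field.

Weiner's algebraic Haag theorem~\cite{Weiner} states, under suitable
hypotheses, that a model is determined by the unitary equivalence class of its
vacuum net along an infinite spacelike hyperplane. A bounded part of a
hyperplane does not suffice~\cite{EF,Weiner}. Theorem~\ref{thmB} uses a
bounded region of positive time extension instead, and it needs no vacuum
representation. Fewster~\cite{Fewster} found orthogonal transformations and
shifts as the endomorphisms of free scalar theories. His endomorphisms are
required to be natural with respect to spacetime embeddings, so that they
respect the dynamics by hypothesis.

\section{Properties of operators localized in small intervals}

In Sections~3 to 5, space is the circle. We write
$I_x=(x-\lambda,x+\lambda)$ and $L=|\log\lambda|$, with $\lambda$ small.
The constants $c$ may depend on $n$, $\ell$ and $N$, but not on $\lambda$.

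\subsection{Derivatives of an operator}

An operator $B$ defines a classical functional, namely its expectation value
in coherent states. We denote the derivatives of this functional at the origin
by
\[
\delta^kB(v_1,\dots,v_k)=\partial_{s_1}\cdots\partial_{s_k}
\langle W(v)\Omega,BW(v)\Omega\rangle\big|_{s=0},
\qquad v=\textstyle\sum_js_jv_j .
\]
They are symmetric and real-multilinear. An $m$th derivative of $W(v)\Omega$
at $0$ is $i^m$ times a symmetrized product of $m$ fields applied to $\Omega$.
It has at most $m$ particles, and its norm is at most $2^m\sqrt{m!}$ times the
product of the norms of the directions. By the Leibniz rule, $\delta^kB$ is a
sum of $2^k$ matrix elements of $B$ between such vectors, and
\begin{equation}\label{derbound}
|\delta^kB(v_1,\dots,v_k)|\le4^k\sqrt{k!}\;\|B\Pi_{\le k}\|\prod_j\|v_j\| .
\end{equation}

\begin{lem}\label{chaos}
Assume that, for all $u\in K(I)$ and $u'\in K(I')$,
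\[
\langle u,u'\rangle=\sum_j\sigma(v_j,u)\sigma(v_j',u'),
\qquad \varrho:=\sum_j\|v_j\|\|v_j'\|<\infty .
\]
Then, for $B\in\calM(I)$ and $B'\in\calM(I')$,
\begin{align}
\langle\Omega,B\Pi_kB'\Omega\rangle&=\frac1{k!}\sum_{j_1,\dots,j_k}
\delta^kB(v_{j_1},\dots,v_{j_k})\,\delta^kB'(v'_{j_1},\dots,v'_{j_k}),
\label{chaosformula}\\
|\langle\Omega,B\Pi_{>N}B'\Omega\rangle|&\le(32\varrho)^{N+1}\|B\|\|B'\| .
\label{tail}
\end{align}
Equation~\eqref{chaosformula} remains true if real polynomials in the fields
$\varphi(f)$, supported in $I$ and $I'$ respectively, are added to $B$ and
$B'$.
\end{lem}

\begin{proof}
By Eq.~\eqref{weyl},
$\delta^kW(u)(v_1,\dots,v_k)=e^{-\|u\|^2/2}\prod_ji\sigma(v_j,u)$.
For $B=W(u)$ and $B'=W(u')$, both sides of Eq.~\eqref{chaosformula} are
therefore equal to
\[
e^{-(\|u\|^2+\|u'\|^2)/2}\,(-\langle u,u'\rangle)^k/k! .
\]
By Eq.~\eqref{derbound} the series converges uniformly on bounded sets of
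operators, so the formula extends by linearity and Kaplansky's density
theorem. It extends to a polynomial $Q$ because
$\|(Q-\theta_R(Q))\Pi_{\le k}\|\le c\|Q-\theta_R(Q)\|_4\to0$.

For bounded operators, the right hand side is at most
$(16\varrho)^k\|B\|\|B'\|$ in modulus. Summation over $k>N$ gives
Eq.~\eqref{tail} if $32\varrho\le1$. If $32\varrho>1$, that inequality is
trivial.
\end{proof}

\subsection{The two-point function between small intervals}

The next lemma says that, up to a power of $\lambda$, two small intervals are
correlated only through the mean values of the field.

\begin{lem}\label{twopoint}
There are vectors $v_x^1,\dots,v_x^n$, continuous in $x$, such that
$\|v_x^i\|^2\le c/L$ and $\sigma(v_x^i,\iota(f,g))=\int f_i$ whenever $f$ and
$g$ are supported in $I_x$. If the distance $r$ from $x$ to $y$ is at least
$\lambda^{1/4}$, there are vectors $w_j$, $w_j'$ such that
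\[
\langle u,u'\rangle=C(x-y)\sum_{i=1}^n\sigma(v_x^i,u)\sigma(v_y^i,u')
+\sum_j\sigma(w_j,u)\sigma(w_j',u'),\qquad
\sum_j\|w_j\|\|w_j'\|\le c\lambda^{1/4},
\]
for all $u\in K(I_x)$ and $u'\in K(I_y)$. In particular, Lemma~\ref{chaos}
applies with $\varrho\le c(1+|\log r|)/L$.
\end{lem}

\begin{proof}
A continuous real-linear form of norm $m$ on $K(I_x)$ can be written as
$\sigma(v,\cdot)$ with $\|v\|=m/2$. We estimate the norms of the moments
\[
\iota(f,g)\mapsto\int f_i(x+s)s^jds,\qquad
\iota(f,g)\mapsto\int g_i(x+s)s^jds .
\]
The second one has norm at most $c\lambda^{j+1/2}$. The first one has norm at
most $\sqrt2\|h\|_{H^{1/2}}$ for any $h$ equal to $s^j$ on
$[-\lambda,\lambda]$. For $j\ge1$, take $h=s^jh_0(s/\lambda)$ with a fixed
cutoff $h_0$ supported in $[-2,2]$. Then
$\|h\|_{H^{1/2}}^2\le\|h\|_2\|h\|_{H^1}\le c(3\lambda)^{2j}$.
For $j=0$, take the restriction to a coordinate axis of the function
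\[
X\in\bbR^2\longmapsto
\min\Big(1,\frac{\log_+(r_0/|X|)}{\log(r_0/\lambda)}\Big),\qquad r_0=\ell/4 .
\]
Its squared $H^1(\bbR^2)$ norm is $O(1/L)$, so the trace theorem gives
$\|h\|_{H^{1/2}}^2\le c/L$. This defines $v_0^i$, and $v_x^i$ is its
translate.

For disjoint supports,
\[
\langle\iota(f,g),\iota(f',g')\rangle
=\langle f,C*f'\rangle+\langle g,(C-C'')*g'\rangle .
\]
Since $K_0(\zeta)=\int_0^\infty e^{-\zeta\cosh t}dt$, the function $C$ is
holomorphic in the strip $0<\operatorname{Re}\zeta<\ell$, where
$|C(\zeta)|\le C(\operatorname{Re}\zeta)$. By Cauchy's estimates, the
coefficient of $s^js'^k$ in $C(x-y+s-s')$ is at most
$c(1+|\log r|)(4/r)^{j+k}$ in modulus. For $C-C''$ there is an additional
factor $cr^{-2}$. These Taylor series expand $\langle u,u'\rangle$ into
products of moments. The constant term of the first series is the displayed
main term. The other terms have total norm at most
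$cL(\lambda/r+\lambda/r^2)\le c\lambda^{1/4}$.
\end{proof}

\section{Characterization of local quantum functionals}

Consider $T=\int B_x\,dx$, where $B_x=B_x^*\in\calM(I_x)$ and $\|B_x\|\le R$.
The density that we attach to $T$ is the Taylor polynomial
\begin{equation}\label{candidate}
q(x,z)=\sum_{k=0}^N\frac1{k!}\,\delta^kB_x(z\cdot v_x,\dots,z\cdot v_x),
\qquad z\cdot v_x=\sum_iz_iv_x^i .
\end{equation}
Its coefficients are real and measurable, and
$|q_\gamma(x)|\le cRL^{-|\gamma|/2}$. We compare $T$ with $V[q]$, first on the
vacuum and then at the level of unitary groups.

\subsection{Approximation on the vacuum}

\begin{lem}\label{approx}
We have $\|T\Omega-V[q]\Omega\|\le cRL^{-(N+1)/2}$.
\end{lem}

\begin{proof}
The pairs $(x,y)$ at distance less than $\lambda^{1/4}$ form a set of measure
$O(\lambda^{1/4})$. For the other pairs we use Eq.~\eqref{tail} and
Lemma~\ref{twopoint}. Since all powers of the logarithm are integrable,
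\[
\|\Pi_{>N}T\Omega\|^2=\iint\langle\Omega,B_x\Pi_{>N}B_y\Omega\rangle\,dx\,dy
\le cR^2(\lambda^{1/4}+L^{-N-1}).
\]

For the low chaoses, put $Q_x=\wick{q(x,\varphi_\lambda(x))}$ and
$D_x=B_x-Q_x$. The bounds on $q_\gamma$ and $c_\lambda$ give
$\|Q_x\|_4\le cR$, hence $\|D_x\Pi_{\le N}\|\le cR$. Conjugation by
$W(z\cdot v_x)$ shifts $\varphi_\lambda(x)$ by $z$, so the expectation value
of $Q_x$ in the state $W(z\cdot v_x)\Omega$ is $q(x,z)$. Consequently, for
$k\le N$, the form $\delta^kD_x$ vanishes when all its arguments are among the
$v_x^i$.

Apply Eq.~\eqref{chaosformula} to $D_x$ and $D_y$ at distance at least
$\lambda^{1/4}$. Every nonzero term contains a pair $(w_j,w_j')$, and
$\varrho\le c$. Thus
$|\langle D_x\Omega,\Pi_kD_y\Omega\rangle|\le cR^2\lambda^{1/4}$ for $k\le N$.
At smaller distance we use the bound $cR^2$. Integration gives
\[
\Big\|\Pi_{\le N}T\Omega-\int Q_x\Omega\,dx\Big\|^2\le cR^2\lambda^{1/4},
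\]
and Eq.~\eqref{moll} concludes the proof.
\end{proof}

\subsection{Approximation of the unitary group}

The norm of $T$ diverges as $\lambda\to0$, so an estimate on fixed vectors
does not identify its limit. What we need is an estimate along the whole orbit
of $e^{isV[q]}$. It is available because, by Eq.~\eqref{sharp}, this group
preserves the hypotheses of Lemma~\ref{approx}.

\begin{lem}\label{duhamel}
For every smooth $h$ and every $s\in\bbR$,
\[
\big\|(e^{isT}-e^{isV[q]})e^{i\varphi(h)}\Omega\big\|
\le c_{s,h}\big(RL^{-(N+1)/2}+R(1+R)\lambda^{1/2}\big).
\]
\end{lem}

\begin{proof}
For $|t|\le|s|$, put $p=tq+h\cdot z$, $Z=V[p]$ and $Z_x=V[1_{I_x}p]$.
By Eq.~\eqref{wicknorm}, $\|Z_x\|_4\le c_{s,h}(1+R)\lambda^{1/2}$.
By Eq.~\eqref{sharp}, the operators
\[
\tilde B_x=e^{-iZ}B_xe^{iZ}=e^{-iZ_x}B_xe^{iZ_x}
\]
belong to $\calM(I_x)$ and have norm at most $R$. Let $\tilde T$ and
$\tilde q$ be their integral and their density. If $\xi$ and $\xi'$ are unit
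vectors with at most $N$ particles, H\"older's inequality gives
\[
|\langle\xi,(\tilde B_x-B_x)\xi'\rangle|
\le R\,(\|Z_x\xi\|+\|Z_x\xi'\|)\le cR\|Z_x\|_4 .
\]
The coefficients in Eq.~\eqref{candidate} are bounded combinations of such
matrix elements. Hence
$|\tilde q_\gamma-q_\gamma|\le c_{s,h}R(1+R)\lambda^{1/2}$.
Since $Z$ commutes with $V[q]$,
\[
\|(T-V[q])e^{iZ}\Omega\|=\|\tilde T\Omega-V[q]\Omega\|
\le\|\tilde T\Omega-V[\tilde q]\Omega\|+\|V[\tilde q-q]\|_2 .
\]
Lemma~\ref{approx} and Eq.~\eqref{wicknorm} bound this by the announced
quantity. The left hand side is the norm of the $t$-derivative of
$e^{-itT}e^{itV[q]}e^{i\varphi(h)}\Omega$, and it remains to integrate from
$0$ to $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{proofA}

Let $X$ be additive of order $N$. Let $q_j$ be the densities of its
approximants, and put $Y_j=V[q_j]$. The vectors $e^{i\varphi(h)}\Omega$ are
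total, so Lemma~\ref{duhamel} shows that $e^{isY_j}\to e^{isX}$ strongly for
each $s$. The $Y_j$ are multiplication operators, and
\[
\langle\Omega,e^{is(Y_j-Y_k)}\Omega\rangle
=\langle e^{isY_k}\Omega,e^{isY_j}\Omega\rangle\longrightarrow1
\qquad(j,k\to\infty).
\]
Thus $(Y_j)$ is a Cauchy sequence in probability. As it lies in the range of
$\Pi_{\le N}$, it converges in $L^2$ to some $Y\in\calL_N$, and $X=Y$.

Conversely, let $q$ have degree at most $N$ and bounded coefficients. The
variables $Q_x=\wick{q(x,\varphi_\lambda(x))}$ satisfy
$\|Q_x\|_p\le c_{p,q}L^{N/2}$. Take $R=L^{N/2+1/4}$ and
$B_x=\theta_R(Q_x)\in\calM(I_x)$. Then
\[
\|Q_x-B_x\|_2\le R^{1-p}\|Q_x\|_{2p}^p\le c_{p,q}'L^{N/2-(p-1)/4},
\]
which tends to zero if $p>2N+1$. By Eq.~\eqref{moll}, $\int B_xdx\to V[q]$ in
$L^2$. Such functionals are dense in $\calL_N$, and a diagonal sequence treats
the general case.\qed

\medskip
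Both constructions preserve supports: $q(x,\cdot)=0$ where $B_x=0$ in the
first, and $B_x=0$ where $q(x,\cdot)=0$ in the second. Note also that $1/4$
can be replaced by any smaller positive number in the choice of $R$. Applying
this to polynomials of degree $N+1$, we see that the exponent in
Definition~\ref{defadd} cannot be increased.

\section{Peetre theorem for the time-zero algebras}

Peetre's theorem~\cite{Peetre} and its nonlinear versions~\cite{BDLR} state
that a local map of classical fields depends on a finite jet. The quantum
statement is much more restrictive. We use the indices $1$ and $2$ for fields
with $n_1$ and $n_2$ components.

\begin{thm}\label{peetre}
Let $J$ be an open interval, and let $\beta:\calM_1(J)\to\calM_2(J)$ be a
normal unital $*$-homomorphism such that $\beta(\calM_1(I))\subset\calM_2(I)$
for all open intervals $I\subset J$. Then there are a matrix-valued function
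$a$ and a vector-valued function $b$, both in $H^{1/2}(J)$, such that
$aa^T=1$ almost everywhere and
\[
\beta\big(V[f(x)Q(z)]\big)=V\big[f(x)Q(a(x)z+b(x))\big]
\]
for every real $f\in C_c^\infty(J)$ and every real polynomial $Q$ on
$\bbR^{n_1}$.
\end{thm}

\begin{proof}
\emph{The image of the field is affine.}
Let $f\in C_c^\infty(J;\bbR^{n_1})$. By Section~\ref{proofA}, $\varphi_1(f)$
is additive of order $1$, with $B_x=0$ for $x\notin\supp f$. This property is
preserved by $\beta$. Theorem~\ref{thmA} and the remark on supports give
\[
\beta(\varphi_1(f))=\varphi_2(Af)+b(f),\qquad
Af\in H^{-1/2},\quad\supp Af\subset\supp f,\quad b(f)\in\bbR .
\]
The maps $A$ and $b$ are linear, because $f\mapsto e^{i\varphi_1(f)}$ is a
group homomorphism. If $f\to0$ in $H^{-1/2}$, then $\beta(\varphi_1(f))\to0$
in probability, hence in $L^2$. So $A$ and $b$ are bounded for the $H^{-1/2}$
norm. In particular $b(f)=\int b\cdot f$ with $b\in H^{1/2}(J)$.

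\emph{The operator $A$ has order zero.}
Its Schwartz kernel is supported on the diagonal. Locally, $A$ is therefore a
finite sum $\sum_jA_j\partial_x^j$ with distributional
coefficients~\cite[Thm.~5.2.3]{Hormander}. For test functions $f$ and $g$, the
pairing of $A(e^{i\xi x}f)$ with $e^{-i\xi x}g$ is a polynomial in $\xi$. Its
modulus is at most
\[
c\,\|e^{i\xi x}f\|_{H^{-1/2}}\|e^{-i\xi x}g\|_{H^{1/2}}
\longrightarrow c\,\|f\|_2\|g\|_2\qquad(\xi\to\infty).
\]
By descending induction, $A_j=0$ for $j\ge1$, and $A_0$ is bounded on $L^2$.
Thus $Af=a^Tf$ with $a\in L^\infty$. Pairing $Af$ with constant vectors and
using the $H^{-1/2}$ bound, we find that $a\in H^{1/2}(J)$.

\emph{The matrix $a^T$ is isometric.}
For $h\in H^{1/2}$, put $h_\xi=2\xi^{1/2}\cos(\xi x)h$, where $\xi\to\infty$
in $(2\pi/\ell)\mathbb N$. Dominated convergence in the Fourier series of $h$
shows that $\iota(h_\xi,0)-\sqrt2\cos(\xi x)h\to0$ in $L^2$. So
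$\iota(h_\xi,0)$ tends weakly to zero, while its norm tends to $\|h\|_2$.
Taking matrix elements between coherent states, we get
\[
e^{i\varphi(h_\xi)}\longrightarrow e^{-\|h\|_2^2/2}\,1
\quad\text{weakly.}
\]
Now $\beta(e^{i\varphi_1(f_\xi)})=e^{i\varphi_2((a^Tf)_\xi)}$, and $\beta$ is
normal and unital. Hence $\|a^Tf\|_2=\|f\|_2$ for all $f$, that is,
$aa^T=1$ almost everywhere.

\emph{Wick ordering is preserved.}
We have $\beta(\varphi_{1,\lambda}(x))=\psi_\lambda(x)+b_\lambda(x)$, where
$\psi_\lambda$ and $b_\lambda$ are the mollifications of $a\varphi_2$ and $b$.
Since $aa^T=1$, the covariance matrix of $\psi_\lambda(x)$ is
$c_\lambda1+d_\lambda(x)$, with
\[
d_\lambda(x)=-\frac12\iint\chi_{\lambda,x}(y)\chi_{\lambda,x}(y')C(y-y')
\big(a(y)-a(y')\big)\big(a(y)-a(y')\big)^Tdy\,dy' .
\]
On $\supp f$ we have $|d_\lambda|\le cL$ and
\[
\int_{\supp f}|d_\lambda|\,dx\le c\lambda L
\iint_{J\times J}\frac{|a(y)-a(y')|^2}{|y-y'|^2}\,dy\,dy' .
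\]
The double integral is finite because $a\in H^{1/2}(J)$. Thus
$d_\lambda\to0$ in every $L^p$ with $p<\infty$.

Approximation by Riemann sums shows that $\beta$ maps
$\int f\,\wick{Q(\varphi_{1,\lambda})}\,dx$ to
\[
\int f\,(e^{-c_\lambda\Delta/2}Q)(\psi_\lambda+b_\lambda)\,dx
=\int f(x)\,\wick{Q_\lambda(x,\psi_\lambda(x))}\,dx .
\]
On the right, Wick ordering refers to the covariance of $\psi_\lambda(x)$,
and
\[
Q_\lambda(x,z)=\exp\Big(\tfrac12\sum_{i,j}d_\lambda^{ij}(x)
\partial_{z_i}\partial_{z_j}\Big)Q(z+b_\lambda(x)).
\]
Since $H^{1/2}\subset L^p$, the coefficients of $Q_\lambda$ converge to those
of $Q(z+b(x))$ in every $L^p$ with $p<\infty$. The covariances of
$\psi_\lambda(x)$ with $\psi_\lambda(y)$ and with $a(y)\varphi_2(y)$ converge
to $a(x)a(y)^TC(x-y)$ in every such $L^p(dx\,dy)$. By Wick's formula and
H\"older's inequality, the image above tends to $V[fQ(az+b)]$ in $L^2$.
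\end{proof}

\section{Reconstruction of the Lagrangian}

Theorem~\ref{peetre} describes a morphism on each time slice, but it gives no
differentiability in time. We now obtain it from the field equation.

\subsection{The field equation}

Let $P$ be stable, and let $H$ be its Hamiltonian on the circle. Since $2P$ is
stable, $H_0\le2H+c$ as forms. Hence $H$ has compact resolvent, and
$\varphi(f)$ and $\pi(f)$ are bounded relative to $(H+c)^{1/2}$ for large $c$.
Let $\calD$ be the linear span of the eigenvectors of $H$. It is a core for
$H$, it is contained in every $L^p$ with $p<\infty$, and it is invariant under
complex conjugation. It is spanned by joint eigenvectors of $H$ and of the
spatial translations.

Let $\Psi$ and $\Psi'$ be two joint eigenvectors. By translation covariance,
there are a plane wave $E(t,x)=e^{i(k_0t+k_1x)}$ and a linear form
$\langle\cdot\rangle$ on polynomials in $z$ such that
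\begin{equation}\label{formfactor}
\langle\Psi,\tau_t(V[q])\Psi'\rangle
=\int E(t,x)\,\langle q(x,\cdot)\rangle\,dx .
\end{equation}
Here $k_0$ and $k_1$ are given by the differences of the energies and of the
momenta. In particular, $\langle1\rangle=\langle\Psi,\Psi'\rangle$ vanishes
unless $E=1$. We write $\Box=\partial_t^2-\partial_x^2$.

\begin{lem}\label{fieldeq}
We have $\langle\Psi,\pi(f)\Psi'\rangle=ik_0\langle\Psi,\varphi(f)\Psi'\rangle$
and $\Box(E\langle z\rangle)+E\langle\nabla U\rangle=0$.
\end{lem}

\begin{proof}
The canonical commutation relations give, as forms on $C^\infty(H_0)$,
\[
i[H,\varphi(f)]=\pi(f),\qquad i[H,\pi(f)]=\varphi(f'')-V[f\cdot\nabla U].
\]
To extend these identities to $\calD$, approximate first $\Psi$ and then
$\Psi'$ by vectors of $C^\infty(H_0)$ in the graph norm of $H$. At each step,
let the right hand side act on the vector that is kept fixed. This is allowed
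because $\calD\subset L^4$. The lemma follows from Eq.~\eqref{formfactor}.
\end{proof}

The derivatives of the field and its Wick powers are linearly independent, in
the following sense.

\begin{lem}\label{indep}
Let $\zeta,\zeta'\in\bbR^n$, and let $Q$ be a real polynomial. If
\[
i(k_0\zeta+k_1\zeta')\cdot\langle z\rangle+\langle Q\rangle=0
\]
for every pair of joint eigenvectors, then $\zeta=\zeta'=0$ and $Q=0$.
\end{lem}

\begin{proof}
Multiply by $\int h(x)E(0,x)dx$, where $h$ is real and smooth. We find that
\[
\pi(h\zeta)+V[hQ-h'\zeta'\cdot z]
\]
vanishes on $\calD$. On a real vector of $\calD$, the first term is purely
imaginary and the second is real. So each term vanishes on $\calD$.
A nonzero Segal field is injective, hence $\zeta=0$. The second term is a
multiplication operator that vanishes on a dense subspace, so it is zero.
By Eq.~\eqref{wicknorm}, the choice $h=1$ gives $Q=0$. A nonconstant $h$ then
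gives $\zeta'=0$.
\end{proof}

\subsection{Transport of the field equation}

\begin{prop}\label{transport}
Let $\alpha$ be a morphism over a bounded connected open set $O$. Then
$\alpha(\varphi_1(t,f))=\varphi_2(t,a^Tf)+\int b(t,x)\cdot f(x)dx$, where $a$
is a constant matrix with $aa^T=1$. The function $b$ is weakly continuous in
$t$, belongs to $L^p_{\mathrm{loc}}(O)$ for all $p<\infty$, and satisfies
\begin{equation}\label{classical}
\Box b+\nabla U_1(az+b)=a\nabla U_2(z)\qquad\text{for all }z\in\bbR^{n_2},
\end{equation}
in the sense of distributions on $O$.
\end{prop}

\begin{proof}
We pass to the circle by Lemma~\ref{circle}. It suffices to work on a
rectangle $[t_0,t_1]\times J$ such that all the double cones with base
$\{t\}\times J$, $t_0\le t\le t_1$, lie in $O$.

Theorem~\ref{peetre} applies to $\beta_t=\tau^2_{-t}\circ\alpha\circ\tau^1_t$
and yields functions $a_t$ and $b_t$. For $B\in\calM_1(J)$, the map
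$t\mapsto\beta_t(B)$ is strongly continuous. So
$t\mapsto\beta_t(\varphi_1(f))$ is continuous in probability, hence in $L^2$,
for every $f$ in the $H^{-1/2}$-closure of $C_c^\infty(J)$. Thus $a_t$ and
$b_t$ are weakly continuous in $t$. By the Banach--Steinhaus theorem, $b_t$ is
bounded in $H^{1/2}(J)$. We obtain a bounded measurable function $a(t,x)$ and
a function $b(t,x)$ in every $L^p$ with $p<\infty$.

Let $F$ be an $\bbR^{n_1}$-valued test function in the open rectangle, and put
\[
X_t=V[(\Box F)(t,\cdot)\cdot z],\qquad X_t'=-V[F(t,\cdot)\cdot\nabla U_1].
\]
By Lemma~\ref{fieldeq}, the integrals $\int\tau^1_t(X_t)dt$ and
$\int\tau^1_t(X_t')dt$ define the same operator $Z$ on $\calD_1$. The first
expression is a field smeared in spacetime. It is bounded relative to
$(H_1+c)^{1/2}$, and so is its commutator with $H_1$, which is the field
smeared with a time derivative. By Nelson's commutator
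theorem~\cite[Thm.~X.37]{RS}, $Z$ is essentially self-adjoint on $\calD_1$.

We cannot assume any relation between $\alpha$ and the domains $\calD_i$, so
we pass to the bounded operators
\[
Z_R=\int\tau^1_t(\theta_R(X_t))\,dt,\qquad
Z_R'=\int\tau^1_t(\theta_R(X_t'))\,dt .
\]
They belong to $\calA_{P_1}(O)$ and converge to $Z$ on $\calD_1$ as
$R\to\infty$. Hence $(\alpha(Z_R)-i)^{-1}$ and $(\alpha(Z_R')-i)^{-1}$ both
converge strongly to the injective operator $G=(\alpha(\bar Z)-i)^{-1}$.

By Theorem~\ref{peetre}, $\beta_t(X_t)$ and $\beta_t(X_t')$ are Wick
polynomials, bounded in $L^4$ uniformly in $t$. For $\Psi'\in\calD_2$,
dominated convergence gives
\[
\alpha(Z_R)\Psi'\to\xi=\int\tau_t^2(\beta_t(X_t))\Psi'dt,\qquad
\alpha(Z_R')\Psi'\to\xi'=\int\tau_t^2(\beta_t(X_t'))\Psi'dt .
\]
Passing to the limit in $\Psi'=(\alpha(Z_R)-i)^{-1}(\alpha(Z_R)-i)\Psi'$, we
get $\Psi'=G(\xi-i\Psi')$. In the same way $\Psi'=G(\xi'-i\Psi')$.
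Therefore $\xi=\xi'$.

We now use Eq.~\eqref{formfactor} in the second model. Since $F$ is arbitrary,
the equality $\xi=\xi'$ gives
\[
\Box\big(E\langle az+b\rangle\big)+E\langle\nabla U_1(az+b)\rangle=0 .
\]
Subtract $a$ times the field equation of Lemma~\ref{fieldeq}, and divide by
the smooth function $E$. Since $\langle1\rangle=0$ unless $E=1$, the result is
\[
2i(k_0\,\partial_ta-k_1\,\partial_xa)\langle z\rangle
+\big\langle(\Box a)z+\Box b+\nabla U_1(az+b)-a\nabla U_2(z)\big\rangle=0 .
\]
Pair this identity of distributions with a real test function. We obtain a
relation of the type considered in Lemma~\ref{indep}, in which $\zeta$,
$\zeta'$ and $Q$ do not depend on the eigenvectors. Hence
$\partial_ta=\partial_xa=0$, and what remains is Eq.~\eqref{classical}.
By weak continuity, $a_t$ equals the same constant for every $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\emph{The form of a morphism.}
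We solve Eq.~\eqref{classical}. Since $U_1''$ is polynomial, its periods form
a linear space $\mathcal F$, the space of free directions. For
$v\in\mathcal F$, the vector $mv:=U_1''(z)v$ does not depend on $z$, and
$\nabla U_1(z+v)=\nabla U_1(z)+mv$. Let $m_0:\mathcal F\to\mathcal F$ be $m$
followed by the orthogonal projection onto $\mathcal F$. It is positive
definite, because $U_1\ge\frac12|z|^2-c$.

Equation~\eqref{classical} shows that $\Box b$ is a function. At almost every
point of $O$, that equation is then an identity of polynomials in $z$.
Differentiating it gives $U_1''(az+b(t,x))=aU_2''(z)a^T$. As $a$ is
surjective, there is a constant $b_0$ such that $b-b_0$ takes its values in
$\mathcal F$. The equation becomes
\[
(\Box+m)(b-b_0)=a\nabla U_2(z)-\nabla U_1(az+b_0).
\]
The left hand side does not depend on $z$, and the right hand side does not
depend on $(t,x)$. Both are therefore equal to a constant vector $j$.

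Choose $v\in\mathcal F$ such that $j-mv\perp\mathcal F$, and put
$\eta=b-b_0-v$. Projection onto $\mathcal F$ and $\mathcal F^\perp$ gives
\[
(\Box+m_0)\eta=0,\qquad (m-m_0)\eta=j-mv .
\]
The scalar operator $\det(\Box+m_0)$ annihilates $\eta$ and multiplies
constants by $\det m_0\ne0$. Hence $j=mv$. (If $\mathcal F=0$, the equality
$j=0$ is immediate.) With $b_*=b_0+v$ we obtain
$a\nabla U_2(z)=\nabla U_1(az+b_*)$. So $U_2(z)-U_1(az+b_*)$ is constant along
the range of $a^T$. This is Eq.~\eqref{split} for the pair $(a,b_*)$, and
$\alpha(\varphi_1)=a\varphi_2+b_*+\eta$.

\emph{The field determines the morphism.}
We work on the circle. Weyl operators with smooth arguments preserve
$C^\infty(H_0)$, and
$e^{i\varphi(f)}He^{-i\varphi(f)}=H-\pi(f)+\frac12\|f\|_2^2$. Therefore
\[
e^{i\|f\|_2^2/2t}\,e^{i\varphi(t,f)/t}\,e^{-i\varphi(0,f)/t}
=e^{itH}e^{-i(tH-\pi(f))}\longrightarrow e^{i\pi(f)}\qquad(t\to0)
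\]
strongly, because $tH-\pi(f)\to-\pi(f)$ on $C^\infty(H_0)$, which is a core
for $\pi(f)$. The same holds at any other time. So $\calA_P(O)$ is generated
by the fields $\varphi(t,f)$ localized in $O$. This proves item~3 and the
necessity in item~2.

\emph{Existence.}
Assume Eq.~\eqref{split}, and pass to the circle over a double cone containing
$O$. An orthogonal change of the components of $\varphi_2$ reduces us to
$U_2(z',z'')=U_1(z'+b)+U_3(z'')$. The polynomial
$P_3=U_3-\frac12|z''|^2$ is stable, because $e^{-s\Delta}P_3(z'')$ differs
from $e^{-s\Delta}P_2(0,z'')$ by a polynomial in $s$.

The second Fock space is the tensor product of those of $z'$ and $z''$.
Let $S$ be the Weyl operator such that $S\varphi_1S^*=\varphi_1+b$. Then
\[
H_2=SH_1S^*\otimes1+1\otimes H_3
\]
on the algebraic tensor product of the two domains $C^\infty(H_0)$. This is a
core for the right hand side, so the equality holds between self-adjoint
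operators. The map $B\mapsto SBS^*\otimes1$ sends $\calM_1(I)$ into
$\calM_2(I)$ and intertwines the dynamics. It is thus a morphism, and an
isomorphism if $n_1=n_2$. This completes item~2 and gives the sufficiency in
item~1.

Finally, an isomorphism provides morphisms in both directions. Hence
$n_1\le n_2\le n_1$, the matrix $a$ is orthogonal, and $U_3$ is a
constant.\qed

\section{Some consequences and a conjecture}

\begin{cor}
Let $O$ be as in Theorem~\ref{thmB}, however small.
\begin{enumerate}
\item The nets of the potentials $U(z)=gz^4+rz^2$, with $g>0$ and
$r\in\bbR$, are pairwise non-isomorphic over $O$.
\item If $\deg U>2$, there is no morphism over $O$ from the net of $U$ to the
net of a quadratic potential.
\item If $U$ has no nonzero free direction, there is no morphism over $O$ from
the net of a quadratic potential to the net of $U$. Every endomorphism of the
latter is an automorphism, and the automorphisms correspond bijectively to the
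Euclidean motions that preserve $U$.
\end{enumerate}
\end{cor}

\begin{proof}
In item~1, the absence of a cubic term forces $b=0$. If $U_2$ is quadratic in
Eq.~\eqref{split}, then so is $U_1$. If $U_1$ is quadratic, then the range of
$a^T$ consists of free directions of $U_2$. For an endomorphism in item~3, $a$
is orthogonal, $\eta=0$ and $U(az+b)=U(z)+\mathrm{const}$. The constant
vanishes, as one sees by taking the infimum over $z$.
\end{proof}

The action of the translations is usually included in the definition of a
net. Here it is redundant. By a morphism of nets on the whole plane we mean a
compatible family of morphisms over the bounded regions, and $\tau_y$ denotes
the translation by $y\in\bbR^2$.

\begin{cor}
If $U_1$ has no nonzero free direction, every morphism from $\calA_{P_1}$ to
$\calA_{P_2}$ on the whole plane intertwines the spacetime translations.
If $n=1$ and $\deg P\ge4$, then $\tau$ is the only action of $\bbR^2$ by
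automorphisms that map $\calA_P(O)$ onto $\calA_P(O+y)$ for all $O$ and $y$.
\end{cor}

\begin{proof}
Since $\alpha(\varphi_1)=a\varphi_2+b$ with constant $a$ and $b$, the maps
$\alpha\tau^1_y$ and $\tau^2_y\alpha$ agree on the field, hence everywhere.
If $\tau'$ is another action, then $\tau'_y\tau_{-y}$ is an automorphism of the
net. For $n=1$ the automorphism group has at most two elements, and it
commutes with $\tau$. So $y\mapsto\tau'_y\tau_{-y}$ is a homomorphism from a
divisible group to a finite group, and it is trivial.
\end{proof}

In particular, the vacuum representations of such a model, their mass spectra
and, when they exist, their scattering matrices are invariants of the map
$O\mapsto\calA_P(O)$ alone.

Our results concern polynomial scalar interactions in two dimensions, and
morphisms that do not move the points of spacetime. The proof relies on the
fact that the time-zero algebras are those of the free field, and this is not
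expected for $\varphi^4_3$. We conjecture that the net of $\varphi^4_3$
nevertheless determines its mass and coupling parameters. A natural first step
would be a version of Lemma~\ref{approx} in the interacting vacuum.

\end{document}
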